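\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\F{\mathbb F}
\def\St{\mathrm{St}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Minimal space for streaming the word problem\\
\vskip .05in
of the Grigorchuk group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
We ask how much memory is needed to decide whether a word of length
$n$, read from left to right, represents the identity of the first
Grigorchuk group. For randomized algorithms, the known bounds are
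$\Omega(n^{1/3})$ and $O(n^{\alpha})$, where $\alpha=0.7674\ldots$ is
the growth exponent of the group. We prove that $n^{\alpha-o(1)}$ bits
are necessary. More generally, a randomized algorithm making $p$ passes
over the input needs $n^{\alpha-o(1)}/p$ bits. For every
$p\le n^{\alpha}$, we give a deterministic algorithm with $p$ passes
and $O(n^{\alpha}(\log n)^2/p)$ bits. Thus the exponent is determined
for any number of passes, and randomization does not lower it.
\end{abstract}


\section{Introduction}

In 1911, Dehn posed the \emph{word problem}: decide whether a given
product of generators of a group is the identity~\cite{Dehn}. The
memory needed for this task reflects the structure of the group.
Anisimov proved that a finite automaton suffices exactly when the group
is finite~\cite{Anisimov}. Lipton and Zalcstein proved that logarithmic
space suffices for groups of matrices in characteristic
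zero~\cite{LiZa}.

A \emph{streaming algorithm} receives the letters one after the other,
and cannot return to those it has not stored. Streaming algorithms for
word problems were introduced and studied by Lohrey, L\"uck, Thumm and
Xochitemol~\cite{LLTX}. In the deterministic case, the space needed is
essentially the logarithm of the growth function of the group.
Randomization can make an exponential difference: every finitely
generated linear group has a randomized algorithm with $O(\log n)$ bits
on words of length $n$, even when its growth is exponential. For other
groups it makes none. Thompson's group $F$, for instance, needs
$\Omega(n)$ bits in both models~\cite{LLTX}.

The first Grigorchuk group $G$ is an infinite torsion group acting on
the binary tree~\cite{Grig80}. It was the first group shown to have
growth strictly between polynomial and exponential~\cite{Grig84}. By
results of Bartholdi~\cite{Bartholdi} and of Erschler and
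Zheng~\cite{ErZh}, its ball of radius $n$ has $\exp(n^{\alpha+o(1)})$
elements, with $\alpha=0.7674\ldots$ This settles the deterministic
exponent for one pass. For randomized algorithms, \cite{LLTX} gives the
lower bound $\Omega(n^{1/3})$, and leaves a gap between the exponents
$1/3$ and $\alpha$.

Our purpose is to close this gap. We show that the randomized space
complexity is $n^{\alpha+o(1)}$, and that it becomes
$n^{\alpha+o(1)}/p$ when $p\le n^{\alpha}$ passes over the input are
allowed.

Like the bound in~\cite{LLTX}, ours comes from communication
complexity. Two parties write two sets on a level of the tree, and a
commutator tells whether the sets meet. The difficulty is to write sets
of size almost $n^{\alpha}$ with only $n$ letters. Growth provides
enough elements, but it gives no control over what they do, and the
example of linear groups shows that counting alone cannot succeed. We
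proceed as follows.

In Section~\ref{lower}, we bound the space from below in terms of the
number of permutations that a ball induces on a level of the tree,
Theorem~\ref{general}. The Sauer--Shelah lemma yields a large set of
vertices at which the action of short elements can be prescribed. At
the other vertices the action is arbitrary. We eliminate all of them at
once by a logarithmic number of random tests, which the two parties
choose separately. These tests are evaluated inside the group,
simultaneously at all vertices of the level, and this multiplies the
length of the words by a polylogarithmic factor only.

In Section~\ref{contraction}, we use Bartholdi's weights to show that
the growth of $G$ is already visible on a level where
Theorem~\ref{general} is efficient. This gives the exponent $\alpha$,
Corollary~\ref{exponent}.

We then show in Section~\ref{algorithms} that the bound is reached, up
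to a factor $n^{o(1)}$, by deterministic algorithms. The main result is
stated there as Theorem~\ref{main}.

The proofs use three results from the literature, recalled as
Theorems~\ref{growth}, \ref{disj} and~\ref{sauer}. Everything else is
proved in the text.


\section{Preliminaries}

Logarithms are in base $2$, and $\F_2=\{0,1\}$ is the field with two
elements. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{The Grigorchuk group}

General references are \cite{Harpe} and~\cite{Grig00}. Let $X=\{0,1\}$.
The vertices of the binary tree are the words on $X$, the root is the
empty word $\varnothing$, and $X^k$ is the $k$-th \emph{level}.
Automorphisms act on the right. The \emph{section} of an automorphism
$g$ at a vertex $v$ is the automorphism $g_v$ defined by
$(vu)^g=v^gu^{g_v}$. It satisfies
\begin{equation}\label{sections}
(gh)_v=g_v\,h_{v^g}.
\end{equation}
We put $\sigma(g)=1$ if $g$ exchanges the vertices $0$ and $1$, and
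$\sigma(g)=0$ otherwise. Then $\sigma$ is a homomorphism into $\F_2$.
When $\sigma(g)=0$, we write $g=(g_0,g_1)$.

For a vertex $v$ and an automorphism $h$, let $v*h$ be the automorphism
which maps $vu$ to $vu^h$ and fixes the vertices not beginning with
$v$. We have
\begin{equation}\label{star}
(v*h)^g=v^g*h^{g_v}.
\end{equation}
If $v$ and $v'$ are distinct vertices of the same level, then $v*h$ and
$v'*h'$ commute.

The \emph{first Grigorchuk group} $G$ is generated by
$\Sigma=\{a,b,c,d\}$, where $a$ changes the first letter of every
non-empty word, and
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
The generators are involutions, $\{1,b,c,d\}$ is a Klein four-group,
and $a(g_0,g_1)a=(g_1,g_0)$. From
$$(ad)^2=(b,b),\qquad (ac)^2=(da,ad),\qquad (ab)^2=(ca,ac)$$
we get $(ad)^4=(ac)^8=(ab)^{16}=1$. Sections of elements of $G$ belong
to $G$. The subgroup of $G$ fixing $X^k$ pointwise is denoted by
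$\St(k)$. By~\eqref{sections}, the map $g\mapsto(g_v)_{v\in X^k}$ is an
injective homomorphism on $\St(k)$.

Put $t=(ab)^2$, and let $K$ be the normal closure of $t$ in $G$. The
next lemma is classical.

\begin{lemma}\label{branch}
\begin{enumerate}
\item The group $K$ is finitely generated.
\item For every vertex $v$, we have $v*K\subset K$.
\item We have $11*K\subset[K,K]$. In particular, $K$ is not abelian.
\item Every conjugate of $t$ moves all four vertices of $X^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The group $G/K$ is generated by $a$, $b$ and $d$. The image of $b$
is central, and $\langle a,d\rangle$ is finite. Hence $K$ has finite
index in $G$.

2. The elements $aba$, $d$, $b$, $c$ of $\St(1)$ have sections $a$,
$b$, $c$, $d$ at the vertex $1$. So every element of $G$ is the section
at $1$ of an element fixing $1$. Applying this twice, it is also the
section at $11$ of an element fixing $11$. Now
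$(abad)^2=(c,ab)^2=1*t$, and modulo $K$ this element equals
$(bd)^2=1$. Therefore $1*t\in K$, and \eqref{star} gives
$1*K\subset K$. Conjugating by $a$ gives $0*K\subset K$, and we
conclude by induction on the length of $v$.

3. Since $t^a=t^{-1}$, we have
$$[ac,t]=t^c\,t=(ac,dacd)(ca,ac)=(1,dabac)=1*t^d.$$
Thus $[t,1*t]=1*[ac,t]=11*t^d$ belongs to the normal subgroup $[K,K]$
of $G$. It remains to conjugate by the elements fixing $11$.

4. Both sections of $t=(ca,ac)$ exchange $0$ and $1$.
\end{proof}

Let $|g|$ be the length of a shortest word on $\Sigma$ representing
$g$, and let $B(n)=\{g\in G\mid |g|\le n\}$. We put $\gamma(n)=\#B(n)$,
and we denote by $\gamma_\ell(n)$ the number of permutations of
$X^\ell$ induced by elements of $B(n)$.

Let $\eta=0.8105\ldots$ be the real number such that
$\eta^3+\eta^2+\eta=2$, and put
$$\lambda=\frac2\eta=1+\eta+\eta^2=2.4675\ldots,\qquad
\alpha=\frac1{\log\lambda}=0.7674\ldots$$
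Note that $\lambda^\alpha=2$.

\begin{theorem}[Bartholdi~\cite{Bartholdi}, Erschler and
Zheng~\cite{ErZh}]\label{growth}
We have $\log\gamma(n)=O(n^\alpha)$ and
$\log\gamma(n)\ge n^{\alpha-o(1)}$.
\end{theorem}

\subsection{Streaming algorithms}

We take the non-uniform model of~\cite{LLTX}, with an end marker added
in order to allow several passes.

\begin{definition}
A \emph{$p$-pass algorithm with space $s$} is a probabilistic finite
automaton on the alphabet $\Sigma\cup\{\$\}$ with at most $2^s$ states.
On an input $w\in\Sigma^*$, it reads the word $(w\$)^p$ and then
accepts or rejects. It \emph{solves the word problem up to length $n$}
if, for every word $w$ of length at most $n$, it decides whether $w=1$
in $G$ with error probability at most $1/3$.

We denote by $S_p(n)$ the least $s$ for which such an algorithm exists,
and by $D_p(n)$ the least $s$ for which a deterministic one exists.
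\end{definition}

Clearly $S_p(n)\le D_p(n)$.

In the \emph{disjointness problem} on a finite set $U$, Alice holds
$A\subset U$, Bob holds $B\subset U$, and they exchange messages in
order to decide whether $A\cap B=\emptyset$.

\begin{theorem}[Kalyanasundaram and Schnitger~\cite{KaSc},
Razborov~\cite{Razborov}]\label{disj}
There is a constant $\delta>0$ such that every randomized protocol for
the disjointness problem on $U$, with error probability at most $2/5$
on each input, exchanges at least $\delta\,\#U$ bits in the worst case.
The number of rounds is not restricted.
\end{theorem}

A family $\mathcal F\subset\F_2^V$ \emph{shatters} a set $U\subset V$
if every vector of $\F_2^U$ is the restriction of a member of
$\mathcal F$.

\begin{theorem}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{sauer}
Let $V$ be a finite set. Every non-empty family
$\mathcal F\subset\F_2^V$ shatters a set $U$ such that
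$\#\mathcal F\le(\#V+1)^{\#U}$.
\end{theorem}


\section{Lower bound on the space of randomized algorithms}\label{lower}

The following bound depends only on the action of a ball on one level
of the tree. The constant $\delta$ is that of Theorem~\ref{disj}.

\begin{theorem}\label{general}
There is a constant $\kappa$ such that, for all positive integers $n$,
$\ell$, $p$ and $N$ with $N\ge(\ell+1)^\kappa(n+\lambda^\ell)$,
$$S_p(N)\ \ge\ \frac{\delta\,\log\gamma_\ell(n)}{4p\,\ell^{2}}.$$
\end{theorem}

We prepare the proof by five claims. The first three build a
computation which runs in parallel at all vertices of a level. The last
two provide its input.

For $h\in K$ and $k\ge0$, let $\Delta_k(h)=\prod_{v\in X^k}v*h$. This
is the element of $\St(k)$ whose sections on $X^k$ are all equal to
$h$. Its length is estimated by means of a substitution due to
Bartholdi and Erschler~\cite{BaEr}.

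\begin{claim}\label{diagonal}
For every $h\in K$, there is a constant $C_h$ such that
$|\Delta_k(h)|\le C_h\lambda^k$ for all $k\ge0$.
\end{claim}

\begin{proof}
Consider words which are concatenations of the three blocks $ab$, $ac$
and $ad$. Call such a word \emph{even} if the block $ab$ occurs an even
number of times.

The blocks generate $G$, because $(ab)^{-1}(ac)=d$. Their inverses are
$(ab)^{15}$, $(ac)^7$ and $(ad)^3$. So any $g\in G$ and its inverse are
represented by concatenations of blocks of the same parity.
Consequently, all conjugates of $t=(ab)(ab)$, among them $t^{-1}=t^a$,
are represented by even words. The same then holds for all elements of
$K$.

Let $\zeta$ be the substitution on blocks given by
$$ab\mapsto(ab)(ad)(ac),\qquad ac\mapsto(ab)(ab),\qquad
ad\mapsto(ac)(ac).$$
It maps even words to even words. The automorphism $\theta=(a,a)a$ is
an involution, and it commutes with every automorphism of the form
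$(aga,g)$. As automorphisms of the tree,
$$\zeta(ab)=(b,aba)a=(ba,ab)\,\theta,\qquad \zeta(ac)=(ca,ac),\qquad
\zeta(ad)=(da,ad).$$
Hence, if an even word $w$ represents $g$, then $\zeta(w)$ represents
$(aga,g)$.

By Lemma~\ref{branch}, the element $\Delta_1(h)$ is in $K$, so it is
represented by an even word $w$. Since $\Delta_k(h)$ commutes with $a$
for $k\ge1$, induction shows that $\zeta^{k-1}(w)$ represents
$\Delta_k(h)$. Finally, give the blocks $ab$, $ac$, $ad$ the values
$1$, $\eta$, $\eta^2$. The substitution $\zeta$ multiplies the total
value of a word by exactly $\lambda$, and the claim follows.
\end{proof}

Fix a finite generating set $Y=Y^{-1}$ of $K$. A \emph{term} is a
formal product of variables, inverses of variables, and constants from
$Y$. Its \emph{size} is the number of factors. The variables will range
over the whole group $G$.

We first need a term which reads the bit $\sigma(x)$ and whose value
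depends on nothing else in $x$. It comes from the double commutator
commonly used to study normal subgroups of branch groups,
see~\cite{Grig00}. Put $v_j=100\,(11)^{j+1}$ for $j\ge0$.

\begin{claim}\label{selector}
For every $g\in K$ and $e\in\F_2$, there is a term $T$ in one variable
such that, for all $x\in G$,
$$T(x)=\begin{cases}v_0*g&\text{if }\sigma(x)=e,\\
1&\text{otherwise.}\end{cases}$$
\end{claim}

\begin{proof}
Let $i=1+e\in\F_2$, seen as a vertex of the first level, and let $u$ be
the vertex $100$. Put $z=(i*t)^x$. For $h,h'\in K$, consider
$$T_{h,h'}(x)=\bigl[\,[z,u*h],\,u*h'\,\bigr].$$
The constants $i*t$, $u*h$ and $u*h'$ lie in $K$, so this expression
can be written as a term.

If $\sigma(x)\ne e$, then $z=0*t^{x_i}$ by~\eqref{star}. This element
commutes with $u*h$, and thus $T_{h,h'}(x)=1$.

If $\sigma(x)=e$, then $z=1*t^{x_i}$, and $u^z\ne u$ by Point~4 of
Lemma~\ref{branch}. We have $[z,u*h]=(u^z*f)(u*h)$ for some $f$. The
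factor $u^z*f$ commutes with $u*h$ and with $u*h'$. Therefore
$T_{h,h'}(x)=u*[h,h']$.

By Point~3 of Lemma~\ref{branch}, the element $11*g$ is a product of
commutators $[h,h']$ of elements of $K$. We take for $T$ the
corresponding product of the terms $T_{h,h'}$.
\end{proof}

Conjunctions are computed by balanced commutators, as in Barrington's
theorem~\cite{Barrington}. This method was applied to the Grigorchuk
group in~\cite{BFLW}.

\begin{claim}\label{conjunction}
There is a constant $C\ge2$ with the following property. For every
$j\ge0$, $g\in Y$ and $e\in\F_2$, there is a term $T^{\,e}_{j,g}$ in
$2^j$ variables, of size at most $C^{j+1}$, whose value is $v_j*g$ if
all its arguments $x$ satisfy $\sigma(x)=e$, and is $1$ otherwise.
\end{claim}

\begin{proof}
For each $g\in Y$, fix an expression
\begin{equation}\label{recursion}
11*g=\prod_i[h_i,h_i'],
\end{equation}
where $h_i$ and $h_i'$ are words on $Y$. Choose $C$ bounding the
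lengths of these finitely many expressions, and also the sizes of the
terms given by Claim~\ref{selector} for $g\in Y$. The latter terms
settle the case $j=0$.

To pass from $j$ to $j+1$, divide the $2^{j+1}$ variables into two
halves. In~\eqref{recursion}, replace each letter $y$ of each $h_i$ by
$T^{\,e}_{j,y}$ applied to the first half, and each letter $y$ of each
$h_i'$ by $T^{\,e}_{j,y}$ applied to the second half. The resulting
term has size at most $C^{j+2}$. If the condition holds on both halves,
its value is $v_j*(11*g)=v_{j+1}*g$. If the condition fails on one
half, every commutator has a trivial entry, and the value is $1$.
\end{proof}

For $x\in G$, call $\beta_k(x)=(\sigma(x_v))_{v\in X^k}$ the
\emph{pattern} of $x$ on level $k$. Suppose that $x$ and $x'$ induce
the same permutation of $X^k$. Then $x'x^{-1}\in\St(k)$, and its
section at $v\in X^k$ is $x'_v(x_v)^{-1}$ by~\eqref{sections}. Thus
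\begin{equation}\label{difference}
\beta_k(x'x^{-1})=\beta_k(x')+\beta_k(x).
\end{equation}

\begin{claim}\label{shatter}
For all positive integers $n$ and $\ell$, there exist $k<\ell$, a set
$U\subset X^k$, and elements $x(R)\in B(n)$ indexed by $R\in\F_2^U$,
such that
\begin{itemize}
\item $\#U\ge\ell^{-2}\log\gamma_\ell(n)$;
\item all the elements $x(R)$ induce the same permutation of $X^k$;
\item the restriction of $\beta_k(x(R))$ to $U$ is $R$.
\end{itemize}
\end{claim}

\begin{proof}
As $\gamma_0(n)=1$, there is $k<\ell$ such that
$\gamma_{k+1}(n)/\gamma_k(n)\ge\gamma_\ell(n)^{1/\ell}$. The action of
an element on $X^{k+1}$ is determined by its action on $X^k$ and its
pattern on level $k$. So there is a permutation of $X^k$ such that the
elements of $B(n)$ inducing it have at least $\gamma_\ell(n)^{1/\ell}$
different patterns. Apply Theorem~\ref{sauer} to this family of
patterns, and use $\log(2^k+1)\le\ell$.
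\end{proof}

At a vertex outside $U$, the pattern of $x(R)$ is a Boolean function of
$R$ about which we know nothing. The next claim holds for every such
function. Its tests are in the spirit of the self-correction of Blum,
Luby and Rubinfeld~\cite{BLR}, and the second one is the independence
test of Fischer, Kindler, Ron, Safra and Samorodnitsky~\cite{FKRSS}.

For $A,B\subset U$, let $\mathbf 1_A\in\F_2^U$ be the indicator vector
of $A$, and let $Z_B$ be the subspace of the vectors which vanish on
$B$. Draw $R\in\F_2^U$ and $E\in Z_B$ uniformly and independently. We
say that a function $\varphi:\F_2^U\to\F_2$
\begin{itemize}
\item \emph{passes the $A$-test} if
$\varphi(R+\mathbf 1_A)+\varphi(R)=1$;
\item \emph{passes the $B$-test} if $\varphi(R+E)+\varphi(R)=0$.
\end{itemize}

\begin{claim}\label{tests}
If $u\in A\cap B$, then the function $R\mapsto R_u$ always passes both
tests. If $A\cap B=\emptyset$, then for every function $\varphi$, one
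of the two tests fails with probability at least $1/3$.
\end{claim}

\begin{proof}
The first statement is immediate. For the second one, let $f_A$ and
$f_B$ be the two probabilities of failure. Since $A\cap B=\emptyset$,
we have $\mathbf 1_A\in Z_B$. Hence $E+\mathbf 1_A$ is uniform in
$Z_B$, and it is independent of the uniform vector $R+E$. So the pair
$(R+E,R+\mathbf 1_A)$ has the same distribution as $(R,R+E)$.

If $\varphi(R)\ne\varphi(R+\mathbf 1_A)$, then $\varphi(R+E)$ differs
from one of these two values. It follows that $1-f_A\le2f_B$, and thus
$\max\{f_A,f_B\}\ge1/3$.
\end{proof}

We now combine the five claims.

\begin{proof}[Proof of Theorem~\ref{general}]
Take $k$, $U$ and the elements $x(R)$ from Claim~\ref{shatter}. For
$v\in X^k$, let $\varphi_v(R)=\sigma(x(R)_v)$. For $u\in U$, we have
$\varphi_u(R)=R_u$. Choose $q=2^j$ such that $2\ell+8\le q<4\ell+16$,
and two elements $g,g'\in Y$ which do not commute. All these data are
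fixed in advance. We construct a protocol for the disjointness problem
on $U$.

Alice draws $q$ independent $A$-tests, with vectors $R_1,\ldots,R_q$.
Bob draws $q$ independent $B$-tests, with pairs
$(R_1',E_1),\ldots,(R_q',E_q)$. They form, respectively, the elements
$$y^{(i)}=x(R_i+\mathbf 1_A)\,x(R_i)^{-1}\qquad\text{and}\qquad
z^{(i)}=x(R_i'+E_i)\,x(R_i')^{-1},\qquad 1\le i\le q.$$
These belong to $\St(k)\cap B(2n)$. By~\eqref{difference}, the function
$\varphi_v$ passes Alice's $i$-th test exactly when
$\sigma(y^{(i)}_v)=1$, and it passes Bob's $i$-th test exactly when
$\sigma(z^{(i)}_v)=0$.

Alice evaluates the term $T^{\,1}_{j,g}$ at $y^{(1)},\ldots,y^{(q)}$,
after replacing each constant $h\in Y$ by $\Delta_k(h)$. Let $W_A$ be
the result. Bob obtains $W_B$ in the same way from $T^{\,0}_{j,g'}$ and
$z^{(1)},\ldots,z^{(q)}$. All the factors lie in $\St(k)$, so sections
on level $k$ are computed factor by factor. For every $v\in X^k$,
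$$(W_A)_v=T^{\,1}_{j,g}\bigl(y^{(1)}_v,\ldots,y^{(q)}_v\bigr),\qquad
(W_B)_v=T^{\,0}_{j,g'}\bigl(z^{(1)}_v,\ldots,z^{(q)}_v\bigr).$$
Put $W=[W_A,W_B]\in\St(k)$. By Claim~\ref{conjunction}, the section
$W_v$ equals $v_j*[g,g']\ne1$ if $\varphi_v$ passes all the $2q$ tests,
and it equals $1$ otherwise. Claim~\ref{tests} now gives two cases.
\begin{itemize}
\item If $u\in A\cap B$, then $W_u\ne1$. So $W\ne1$ for all the random
choices.
\item If $A\cap B=\emptyset$, then each $\varphi_v$ passes all the
tests with probability at most $(2/3)^q\le2^{-\ell-4}$. There are
$2^k\le2^\ell$ vertices $v$. So $W=1$ with probability at least
$15/16$.
\end{itemize}

By Claims~\ref{diagonal} and~\ref{conjunction}, the lengths $|W_A|$ and
$|W_B|$ are at most
$$C^{j+1}\max\Bigl\{2n,\ \lambda^k\max_{h\in Y}C_h\Bigr\},
\qquad\text{where }C^j<(4\ell+16)^{\log C}.$$
For a suitable absolute constant $\kappa$, this is at most
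$\frac14(\ell+1)^\kappa(n+\lambda^\ell)\le N/4$. Thus
$W=W_A^{-1}W_B^{-1}W_AW_B$ is represented by a word of length at most
$N$ made of four segments. Alice knows the first and the third segment,
and Bob knows the other two.

Take a $p$-pass algorithm with space $S_p(N)$ solving the word problem
up to length $N$. The parties run it on this word. Each of them
processes his or her own segments, Bob reads the end markers, and the
current state is sent whenever the owner changes. They declare the sets
disjoint if the algorithm answers $W=1$. This protocol exchanges at
most $4p\,S_p(N)$ bits, and its error probability is at most
$\frac13+\frac1{16}<\frac25$. Theorem~\ref{disj} gives
$4p\,S_p(N)\ge\delta\,\#U$, and Claim~\ref{shatter} completes the
proof.
\end{proof}

\begin{remark}
Shattered sets give lower bounds for one-way communication in complete
generality~\cite{KNR}. That would not be enough here, even for $p=1$,
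because Alice's element occurs twice in the commutator. The tests of
Claim~\ref{tests} turn the shattered set into an instance of
disjointness, which remains hard with any number of rounds.
\end{remark}


\section{Growth versus action on a level}\label{contraction}

Theorem~\ref{general} is efficient when $\lambda^\ell$ is not much
larger than $n$. We show that such a level already distinguishes a
large number of elements of $B(n)$. The tool is the contraction of
Bartholdi~\cite{Bartholdi}. We state it for words in which the factors
$aa$ are \emph{not} cancelled, since in this form it can also be used
by a streaming algorithm.

For $w\in\Sigma^*$, let $\overline w$ be the word obtained by replacing
each maximal factor of $w$ on $\{b,c,d\}$ by its product in the Klein
four-group, a trivial product being erased. No two letters from
$\{b,c,d\}$ are adjacent in $\overline w$.

For $i\in X$, define $\pi_i(w)$ by reading $w$ from left to right with
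a bit $j$, initially equal to $i$. The letter $a$ flips $j$ and
produces nothing. A letter $s\in\{b,c,d\}$ produces its section $s_j$,
which is a letter or the empty word. By~\eqref{sections}, if $w$
represents $g$, then $\pi_i(w)$ represents $g_i$.

\begin{definition}
The \emph{section words} of $w$ are given by
$$w[\varnothing]=\overline w,\qquad w[vi]=\overline{\pi_i(w[v])}.$$
A vertex $v$ is \emph{long} for $w$ if the word $w[v]$ has at least
$16$ letters.
\end{definition}

If $w$ represents $g$, then $w[v]$ represents $g_v$.

\begin{lemma}\label{long}
Let $w$ be a word of length at most $n$, and let $k\ge0$. The words
$w[v]$, where $v$ runs over the long vertices of $X^k$, have total
length at most $16\,\eta^kn$. In particular, there are at most
$\eta^kn$ long vertices in $X^k$.
\end{lemma}

\begin{proof}
Give the letters the weights
$$\|a\|=1-\eta^3,\qquad\|b\|=\eta^3,\qquad\|c\|=1-\eta^2,\qquad
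\|d\|=1-\eta,$$
and extend them additively to words. The four weights lie strictly
between $3/16$ and $1$. Since $\|b\|=\|c\|+\|d\|$, we have
$\|\overline u\|\le\|u\|$ for every word $u$. The equation defining
$\eta$ also gives $\eta\|a\|=2(1-\eta)$ and
$$\|s_0\|+\|s_1\|=\eta\,(\|a\|+\|s\|)\qquad\text{for }s\in\{b,c,d\}.$$
In $w[v]$, the number of letters from $\{b,c,d\}$ exceeds the number of
letters $a$ by at most one. Therefore
\begin{equation}\label{weights}
\|w[v0]\|+\|w[v1]\|\ \le\ \eta\,(\|w[v]\|+\|a\|)\ =\
\eta\,(\|w[v]\|-2)+2.
\end{equation}
Put $r(v)=\max\{\|w[v]\|-2,\,0\}$. If $r(v0)+r(v1)$ is positive, then
it is at most $\|w[v0]\|+\|w[v1]\|-2$. So \eqref{weights} yields
$r(v0)+r(v1)\le\eta\,r(v)$ in all cases, and hence
$\sum_{v\in X^k}r(v)\le\eta^kn$.

If $w[v]$ has $m\ge16$ letters, then $r(v)\ge3m/16-2\ge m/16$. The
lemma follows.
\end{proof}

Fix an integer $k_0$ such that distinct elements of the finite set
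$B(15)$ act differently on $X^{k_0}$.

\begin{proposition}\label{visible}
For all positive integers $k$ and $n$,
$$\log\gamma_{k+k_0}(n)\ \ge\ \log\gamma(n)-3(k+16)\,\eta^kn.$$
\end{proposition}

\begin{proof}
For $g\in B(n)$, choose a word $w$ of length at most $n$ representing
it. The action of $g$ on $X^{k+k_0}$ determines its action on $X^k$,
and also the action on $X^{k_0}$ of each section $g_v$ with $v\in X^k$.
If $v$ is not long, then $g_v\in B(15)$, so $g_v$ itself is determined.

To recover $g$, it remains to give the long vertices $v\in X^k$ and
their words $w[v]$. The concatenation of the strings $v\,w[v]$, in the
lexicographic order of $v$, contains this information. It is written
with six symbols, and it has length at most $(k+16)\eta^kn$ by
Lemma~\ref{long}. The number of such strings is at most
$7^{(k+16)\eta^kn}$, and $\log7<3$.
\end{proof}

\begin{corollary}\label{exponent}
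For every $\varepsilon>0$, there is $N_0$ such that
$$S_p(N)\ \ge\ \frac{N^{\alpha-\varepsilon}}{p}\qquad
\text{for all }N\ge N_0\text{ and all }p\ge1.$$
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1$. Given a large $N$, let $k$ be the
largest integer such that $\ell=k+k_0$ satisfies
$2(\ell+1)^\kappa\lambda^\ell\le N$. Then $\lambda^k=N^{1-o(1)}$, and
thus $2^k=N^{\alpha-o(1)}$.

Put $n=\lfloor\lambda^{(1-\varepsilon)k}\rfloor$. By
Theorem~\ref{growth},
$$\log\gamma(n)\ \ge\ 2^{(1-\varepsilon)k-o(k)}.$$
On the other hand,
$\eta^kn\le2^k\lambda^{-\varepsilon k}
=2^{(1-\varepsilon)k}\eta^{\varepsilon k}$, which is smaller by an
exponential factor. Proposition~\ref{visible} therefore gives
$\log\gamma_\ell(n)\ge2^{(1-\varepsilon)k-o(k)}$.

Since $n\le\lambda^\ell$, Theorem~\ref{general} applies, and
$$p\,S_p(N)\ \ge\ \frac{\delta}{4\ell^2}\,2^{(1-\varepsilon)k-o(k)}
\ =\ N^{(1-\varepsilon)\alpha-o(1)}.$$
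The right side does not depend on $p$. As $\alpha<1$, it exceeds
$N^{\alpha-\varepsilon}$ for large $N$.
\end{proof}


\section{Deterministic algorithms}\label{algorithms}

Throughout this section, $n\ge2$ and the implied constants are
absolute.

\subsection{One pass}\label{onepass}

As observed in~\cite{LLTX}, an automaton can simply store the element
of $B(n)$ represented by the letters read so far. By
Theorem~\ref{growth}, this gives $D_1(n)=O(n^\alpha)$. Together with
Corollary~\ref{exponent}, we obtain the answer for one pass.

\begin{theorem}\label{one}
The randomized streaming space complexity of the word problem of the
first Grigorchuk group is $S_1(n)=n^{\alpha+o(1)}$.
\end{theorem}

\subsection{Several passes}

An element $g$ is trivial if, and only if, $\sigma(g)=0$ and both
sections $g_0$ and $g_1$ are trivial. This is the basis of Grigorchuk's
recursive solution of the word problem~\cite{Grig84}. We run the
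recursion on $M$ vertices at a time. The section words are never
stored, but are produced again from the input in each pass.

\vskip0.3cm \hrule \vskip0.2cm

\noindent{\bf Algorithm~\textsl{Sections}($M$)}: word problem of $G$,
with at most $M$ vertices examined in each pass.

\vskip0.2cm \hrule \vskip0.2cm

\noindent{\sl Input}: a word $w\in\Sigma^*$ of length at most $n$.\\
{\sl Output}: acceptance if $w=1$ in $G$, and rejection otherwise.

\vskip0.2cm

\noindent 0. \hspace*{0.3cm} $P:=\{\varnothing\}$\\
\texttt{while $P$ is not empty do}\\
1. \hspace*{0.3cm} remove from $P$ a set $Q$ of $\min\{M,\#P\}$
vertices, taking the deepest ones first\\
2. \hspace*{0.3cm} in one pass, find for each $v\in Q$ the parity of
the number of letters $a$ in $w[v]$,\\
\hspace*{0.75cm} and the first $16$ letters of $w[v]$ (all of them if
there are fewer)\\
3. \hspace*{0.3cm} \texttt{for each $v\in Q$ do}\\
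\hspace*{1.3cm} \texttt{if} $v$ is not long \texttt{then} reject if
$w[v]\ne1$ in $G$\\
\hspace*{1.3cm} \texttt{else if} the parity is odd \texttt{then}
reject\\
\hspace*{1.3cm} \texttt{else} add $v0$ and $v1$ to $P$\\
\texttt{end while}\\
4. \hspace*{0.3cm} accept

\vskip0.2cm \hrule \vskip0.3cm

\begin{proposition}\label{passes}
Algorithm~\textsl{Sections}$(M)$ is correct. It makes
$O(n^\alpha/M+\log n)$ passes and uses space $O(M(\log n)^2)$.
\end{proposition}

\begin{proof}
Let $g$ be the element represented by $w$. Each iteration preserves the
following property: $g=1$ if, and only if, $g_v=1$ for all $v\in P$. A
rejection occurs only when some $g_v$ is non-trivial. The test for a
vertex which is not long is a look-up in a fixed finite table. So the
answer is correct.

Put $L=\lfloor\log n/\log(1/\eta)\rfloor$. By Lemma~\ref{long}, all
long vertices have level at most $L$, and their number is at most
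$$\sum_{k\ge0}\min\{2^k,\eta^kn\}=O(n^\alpha).$$
Indeed, the two geometric progressions take the common value $n^\alpha$
when $\lambda^k=n$. Every examined vertex is the root or a child of a
long vertex, and it is examined only once. Hence there are
$O(n^\alpha/M)$ passes in which $\#Q=M$. In any other pass, the whole
set $P$ is removed, so the least level occurring in $P$ increases or
the algorithm stops. This least level never decreases, and thus there
are at most $L+2$ such passes.

Vertices of level $k+1$ are added to $P$ only when a vertex of level
$k$ has been removed. By Step~1, all the previous vertices of level
$k+1$ have then been removed as well. So $P$ contains at most $2M$
vertices of each level, and it can be stored in $O(M(\log n)^2)$ bits.

Finally, $w[v]$ is the output of a composition of $O(L+1)$ maps of the
forms $u\mapsto\pi_i(u)$ and $u\mapsto\overline u$. Each of them is
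computed from left to right with constant memory. The first keeps the
bit $j$. The second keeps an element of the Klein four-group, which it
outputs at the next letter $a$ or at the end marker. So Step~2 needs
$O(\log n)$ bits for each vertex of $Q$.
\end{proof}

The results of Sections~\ref{contraction} and~\ref{algorithms} combine
into our main theorem.

\begin{theorem}\label{main}
There is a constant $C_1$ with the following property. For every
$\varepsilon>0$, all sufficiently large $n$, and every number of passes
$p$ with $1\le p\le n^\alpha$,
$$\frac{n^{\alpha-\varepsilon}}{p}\ \le\ S_p(n)\ \le\ D_p(n)\ \le\
C_1\,\frac{n^\alpha(\log n)^2}{p}.$$
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{exponent}. Let $C_2\ge1$ be such that
Algorithm~\textsl{Sections}$(M)$ makes at most
$C_2(n^\alpha/M+\log n)$ passes. If $p\ge2C_2\log n$, we take
$M=\lceil2C_2n^\alpha/p\rceil$. The algorithm then makes at most $p$
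passes, and $M=O(n^\alpha/p)$ because $p\le n^\alpha$. If
$p<2C_2\log n$, the algorithm of Section~\ref{onepass} already
satisfies the bound.
\end{proof}


\section{Conclusions and comments}

The table collects the space bounds for the word problem of the first
Grigorchuk group on words of length at most $n$.

\bigskip

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Algorithms & Passes & Lower bound & Upper bound\\
\hline\hline
deterministic & $1$ & $n^{\alpha-o(1)}$, \cite{ErZh,LLTX}
 & $O(n^\alpha)$, \cite{Bartholdi,LLTX}\\
\hline
randomized & $1$ & $n^{\alpha-o(1)}$, Theorem~\ref{one}
 & $O(n^\alpha)$, \cite{Bartholdi,LLTX}\\
\hline
both kinds & $p\le n^\alpha$ & $n^{\alpha-o(1)}/p$, Theorem~\ref{main}
 & $O(n^\alpha(\log n)^2/p)$, Theorem~\ref{main}\\
\hline
\end{tabular}
\end{center}

\bigskip

The exponent is determined in each line, but a factor $n^{o(1)}$
remains between the bounds. Apart from powers of $\log n$, it comes
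from the growth estimate that we use. Indeed, suppose that
$\log\gamma(n)\ge n^\alpha/(\log n)^{\mu}$ for large $n$. In the proof
of Corollary~\ref{exponent}, one may then take
$n=\lfloor\lambda^k/k^{\nu}\rfloor$ with $\nu(1-\alpha)>\mu+1$, and the
lower bound becomes $N^\alpha/(p\,(\log N)^{O(1)})$. We do not know
whether $S_1(n)$ and $D_1(n)$ agree up to a constant factor.

The proof of Theorem~\ref{general} uses the branching structure of $G$
and one metric fact, Claim~\ref{diagonal}. The bound is sharp because
the constant $\lambda$ of that claim is also the one governing the
growth. It would be interesting to know whether the randomized and the
deterministic exponents coincide for every contracting regular branch
group.

Our method needs many commuting non-abelian subgroups. It therefore
says nothing about hyperbolic groups, for which \cite{LLTX} asks
whether logarithmic space always suffices.


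\end{document}
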